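\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the $3$-flow theorem for graphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Luo and Wang characterized the graphs of independence number at most $4$ that have a nowhere-zero $3$-flow. This confirmed Tutte's $3$-flow conjecture for such graphs of order at least $21$, and they also settled the conjecture for independence number at most $3$. We give a short proof of these results which uses no classification of exceptional graphs, no odd-wheel reduction, and no prior form of the weak $3$-flow theorem. Its main step is a maximum cut argument showing that all odd-$5$-edge-connected graphs on at most $15$ vertices have nowhere-zero $3$-flows.
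\end{abstract}

\section{Introduction}

Throughout, a graph is finite and has no loops; multiple edges are allowed. We write $\alpha(G)$ for the independence number of $G$, $\kappa'(G)$ for its edge-connectivity, and $N(v)$ for the set of neighbors of a vertex $v$. For $S\subseteq V(G)$, let $e(S)$ count the edges with both ends in $S$, and let $\partial(S)$ be the cut formed by the edges with exactly one end in $S$. A graph is \emph{odd-$5$-edge-connected} if it has no cut of size $1$ or $3$. In particular, $4$-edge-connected graphs are odd-$5$-edge-connected.

A \emph{boundary} of $G$ is a function $b:V(G)\to\Z_3$ whose values sum to zero. An orientation \emph{realizes} $b$ if $d^+(v)-d^-(v)\equiv b(v)\pmod 3$ at each vertex $v$, and it is a \emph{mod $3$-orientation} if it realizes $b=0$. By a classical theorem of Tutte (see \cite{ZhangBook}), having a nowhere-zero $3$-flow is equivalent to having a mod $3$-orientation, and we work only with the latter.

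\begin{conjecture}[Tutte]
If $G$ is $4$-edge-connected, then $G$ has a nowhere-zero $3$-flow.
\end{conjecture}

The conclusion was proved for $8$-edge-connected graphs by Thomassen \cite{Th}, and for $6$-edge-connected graphs by Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}. Graphs with $\alpha\le2$ were treated by Luo, Miao and Xu \cite{LMX} and by Yang, Li and Li \cite{YLL}.

Following Jaeger et al.\ \cite{JLPT}, call a graph \emph{$\Z_3$-connected} if each of its boundaries is realized by some orientation. A graph is \emph{$\langle\Z_3\rangle$-reduced}, or just \emph{reduced}, if none of its subgraphs on two or more vertices is $\Z_3$-connected. The \emph{reduction} of $G$ arises by contracting each maximal $\Z_3$-connected subgraph to a vertex.

Let $\mathcal F_1$ consist of the reduced graphs $H$ that have no mod $3$-orientation and satisfy $2\le|V(H)|\le15$, $\alpha(H)\le4$ and $\kappa'(H)\le3$. Let $\mathcal F_2$ consist of the graphs on $14$ to $20$ vertices that have no mod $3$-orientation. The next three theorems are due to Li, Luo and Wang \cite{LLW}.

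\begin{theorem}\label{char}
A graph $G$ with $\alpha(G)\le4$ has no nowhere-zero $3$-flow precisely when $G\in\mathcal F_2$ or the reduction of $G$ belongs to $\mathcal F_1$.
\end{theorem}

\begin{theorem}\label{four}
If $G$ is odd-$5$-edge-connected, $\alpha(G)\le4$ and $|V(G)|\ge21$, then $G$ has a nowhere-zero $3$-flow.
\end{theorem}

\begin{theorem}\label{three}
If $G$ is odd-$5$-edge-connected and $\alpha(G)\le3$, then $G$ has a nowhere-zero $3$-flow.
\end{theorem}

The proof in \cite{LLW} first shows that the relevant reductions have at most $15$ vertices. This step rests on the classification in \cite{YLL}, with its $18$ exceptional graphs, and on a degree bound of Han, Lai and Li \cite{HLL} that depends on \cite{LTWZ}. Orders up to $13$ are then handled using two Ore-type classifications \cite{FZ,LXYY}, extremal numbers of small reduced graphs, a contraction of odd wheels, and an analysis of maximum cuts in graphs of order $12$. Orders $14$ and $15$ need further arguments, in which the independence number is used to find a $K_4$.

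We replace the whole treatment of orders up to $15$ by one statement, which does not involve the independence number.

\begin{theorem}\label{small}
If $G$ is odd-$5$-edge-connected and $|V(G)|\le15$, then $G$ has a mod $3$-orientation.
\end{theorem}

The new idea is to use many bisections at once. In a minimal counterexample, every bisection has a small dense set inside one part. Moving one vertex across a maximum cut, or exchanging two, produces bisections that cannot all have such a set.

\medskip\noindent
{\bf Remark.} The counting in Section 3 follows \cite{LLW}, with a direct argument in place of \cite{YLL}. The idea of applying Hakimi's theorem to a maximum cut also comes from \cite{LLW}. Jafari \cite{Ja} recently proved that $3$-flow-critical graphs on $n\ge5$ vertices have at most $3n-7$ edges. This gives another route to orders up to $13$, but it does not exclude $5$-regular graphs of order $14$, which have exactly $3n-7$ edges. We do not use that bound.

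Apart from textbook facts, we quote only Zhang's splitting lemma and Hakimi's orientation theorem. Section 2 contains the tools and the proof of Theorem \ref{small}. Theorems \ref{char}--\ref{three} are deduced in Section 3.

\section{Preliminaries}

\subsection{Tools}

The following facts are standard \cite{JLPT,Lai}. Let $H$ be a $\Z_3$-connected subgraph of $G$, and let $b$ be a boundary of $G$. If $G/H$ realizes the boundary induced by $b$, then $G$ realizes $b$: once the edges outside $H$ are oriented, what remains to be realized is a boundary of $H$. Hence $G$ has a mod $3$-orientation if and only if $G/H$ has one, and $G$ is $\Z_3$-connected whenever $G/H$ is. Since a pair of parallel edges is $\Z_3$-connected, we obtain:
\begin{quote}
$(*)$ A $\Z_3$-connected graph remains so when we add an edge, or a new vertex joined to it by at least two edges.
\end{quote}
It also follows that reduced graphs are simple, that the reduction of $G$ is reduced, and that it has a mod $3$-orientation if and only if $G$ does. Contracting connected subgraphs neither increases $\alpha$ nor destroys odd-$5$-edge-connectivity.

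To \emph{lift} edges $uv$ and $vw$, where $u\ne w$, is to replace them by a new edge $uw$. Any boundary realized after lifting is also realized before lifting.

We need two well-known kinds of $\Z_3$-connected graphs (see \cite{DXY,Lai}). The wheel $W_4$ consists of a $4$-cycle and a hub adjacent to its four vertices.

\begin{lemma}\label{config}
A reduced graph contains neither of the following:
\begin{itemize}
\item[(i)] distinct vertices $v_1,\dots,v_k,x$ such that $v_1v_2x$ is a triangle, each $v_i$ with $i\ge3$ has two neighbors among $v_1,\dots,v_{i-1}$, and $x$ has two neighbors among $v_3,\dots,v_k$;
\item[(ii)] a copy of $W_4$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that both are $\Z_3$-connected. In (i), lift $v_1x$ and $xv_2$. This doubles $v_1v_2$, and $(*)$ lets us add $v_3,\dots,v_k,x$ in turn.

In (ii), let $h$ be the hub, $v_1v_2v_3v_4$ the cycle, and $b$ a boundary. If $b=0$, make $v_1,v_3$ sources and $v_2,v_4$ sinks. Otherwise we may assume $b(v_4)\ne0$. Orient $v_3v_4$ so that it contributes $b(v_4)$ at $v_4$, and lift $hv_4$ and $v_4v_1$. The unoriented edges form a graph on $h,v_1,v_2,v_3$ which is $\Z_3$-connected by $(*)$, so the orientation can be completed.
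\end{proof}

By (ii), in a reduced graph the common neighbors of two vertices induce a graph of maximum degree at most $1$. In particular, a vertex outside a $K_4$ has at most two neighbors in it.

\begin{lemma}[Zhang \cite{Zh}]\label{split}
Suppose that the smallest odd cut of $G$ has size $k$, and that $v$ is a vertex of degree other than $0$, $2$ and $k$. Then some pair of edges at $v$ can be lifted without creating an odd cut of size less than $k$.
\end{lemma}

\begin{theorem}[Hakimi \cite{Ha}]\label{hakimi}
Let $\ell:V(G)\to\Z$ have sum zero and satisfy $\ell(v)\equiv d(v)\pmod2$ for all $v$. Write $\ell(S)=\sum_{v\in S}\ell(v)$. There is an orientation with $d^+-d^-=\ell$ if and only if $|\ell(S)|\le|\partial(S)|$ for all $S\subseteq V(G)$.
\end{theorem}

\subsection{A vertex of small degree}

Han, Lai and Li \cite{HLL} proved that reduced graphs have a vertex of degree at most $5$, and a reader willing to quote this may skip the present subsection. To show that no deep theorem is needed, we derive it from the following result of Jafari \cite{Ja}, who obtained it from an approximation lemma of Alon, Buci\'c and Davies. The proof below combines the determinant scaling of Barthe \cite{Ba} with the choice of a shortest vector in a lattice coset. We claim no novelty for the lemma.

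\begin{lemma}\label{trees}
If $H$ is the union of three edge-disjoint spanning trees, then $H$ is $\Z_3$-connected.
\end{lemma}

\begin{proof}
Let $H=(V,E)$ with $|V|\ge2$, and fix $r\in V$. Identify each function on $V$ of sum zero with its restriction to $V-r$. For each edge $e=uv$, with its ends in a fixed order, let $a_e=\mathbf 1_u-\mathbf 1_v$. For $t\in\R^E$ put
\[
w_e=\exp t_e,\qquad L=\sum_e w_e\,a_ea_e^{\mathsf T},\qquad F(t)=\log\det L-\frac13\sum_e t_e .
\]
The matrix $L$ is positive definite, so $\langle x,y\rangle=x^{\mathsf T}L^{-1}y$ is an inner product on $\R^{V-r}$. By the matrix-tree theorem, $\det L$ is the sum of $\prod_{e\in T}w_e$ over all spanning trees $T$. The heaviest of the three given trees shows that $F\ge0$.

Hence, for $\varepsilon=1/(3|E|)$, the function $F(t)+\varepsilon\sqrt{1+\|t\|^2}$ attains its minimum. Fix $t$ at a minimum point. There $\partial F/\partial t_e=w_e\langle a_e,a_e\rangle-\frac13$ is less than $\varepsilon$, that is,
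\[
3w_e\langle a_e,a_e\rangle<1+1/|E|\qquad\text{for all }e\in E.
\]

Given a boundary $b$, consider the functions $\ell:V\to\Z$ of sum zero with $\ell\equiv b\pmod3$ and $\ell\equiv d\pmod2$. They exist, because the prescribed residues modulo $6$ sum to zero. Choose one minimizing $\langle\ell,\ell\rangle$. Comparison with $\ell\pm6a_e$ gives $|\langle\ell,a_e\rangle|\le3\langle a_e,a_e\rangle$. So the numbers $f_e=w_e\langle\ell,a_e\rangle$ satisfy
\[
|f_e|<1+1/|E|\qquad\text{and}\qquad\sum_e f_ea_e=LL^{-1}\ell=\ell .
\]
Summing the last identity over a set $S$ yields $|\ell(S)|<|\partial(S)|+1$. As $\ell(S)$ is an integer, Theorem \ref{hakimi} gives an orientation realizing $b$.
\end{proof}

\begin{corollary}\label{degree}
Every nonempty reduced graph has a vertex of degree at most $5$.
\end{corollary}

\begin{proof}
Otherwise there is a minimal subgraph $H$ with $|V(H)|\ge2$ and $|E(H)|\ge3(|V(H)|-1)$. By minimality, equality holds, and every nonempty subgraph $J$ of $H$ has at most $3(|V(J)|-1)$ edges. By Nash-Williams's theorem \cite{NW}, $H$ is a union of three forests. These must be edge-disjoint spanning trees, contrary to Lemma \ref{trees}.
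\end{proof}

\subsection{Small graphs}

\begin{proof}[Proof of Theorem \ref{small}]
Take a counterexample $G$ with $|V(G)|+|E(G)|$ as small as possible. It is connected and reduced, and hence simple. By minimality, no lifting preserves odd-$5$-edge-connectivity. Lifting lowers each cut size by $0$ or $2$, so $G$ has a cut of size $5$. Lifting at a vertex of degree $2$ creates no new cut size, so there is no such vertex. Lemma \ref{split} now shows that $G$ is $5$-regular. Thus $|V(G)|=2m$ with $m\le7$. Counting the edges between the parts of any partition $(X,Y)$ of $V(G)$ gives
\begin{equation}\label{balance}
e(X)-e(Y)=\tfrac52\,(|X|-|Y|).
\end{equation}

A \emph{bisection} is a partition into two parts of size $m$. An \emph{obstruction} for it is a set $A$, contained in one part, such that either
\begin{itemize}
\item[(a)] $e(A)>|A|$, or
\item[(b)] $e(A)=|A|\in\{5,6\}$, and $N(z)\subseteq A$ for some vertex $z$ of the other part.
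\end{itemize}
An obstruction spans at least five edges, since $G$ is simple. If its part induces a graph of maximum degree at most $2$, then it has type (b) and is a union of cycle components of that graph.

\medskip\noindent
{\bf Claim.} \emph{Every bisection has an obstruction.}

\smallskip
Let $\ell$ be $3$ on one part and $-3$ on the other. Since $G$ has no mod $3$-orientation, Theorem \ref{hakimi} gives a set $S$ with $|\ell(S)|>|\partial(S)|=5|S|-2e(S)$. Choose $S$ smallest. Its complement satisfies the same inequality, so $|S|\le7$. Let $A$ and $B$ be the intersections of $S$ with the two parts, where $|A|\ge|B|$. The inequality then reads
\[
e(S)>|A|+4|B|.
\]
Every vertex of $B$ has all five neighbors in $S$, for otherwise we could delete it from $S$. Hence $A$ is an obstruction if $|B|\le1$.

Suppose that $B$ contains distinct vertices $p,q$. Then $e(S)\ge|S|+7$. Put $R=S\setminus\{p,q\}$ and $M=N(p)\cap N(q)\subseteq R$. Recall that the edges inside $M$ form a matching. If $p$ and $q$ are nonadjacent, then $|M|=5$, $|S|=7$ and $e(S)\le12$, which is too small. So they are adjacent, whence $e(R)=e(S)-9\ge|R|$ and $|M|\in\{3,4\}$.

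If $|M|=3$, then $R\setminus M$ consists of a neighbor of $p$ and a neighbor of $q$. Each of these has at most one neighbor in $M$, as otherwise $p$ or $q$ is the hub of a $W_4$. Thus $e(R)\le4<|R|$, a contradiction. If $|M|=4$, then $R=M\cup\{r\}$ for some $r\notin M$, and $e(M)+|N(r)\cap M|\ge5$. So $r$ has at least three neighbors in $M$, and one of them, $x$, is an end of an edge inside $M$. List $p,q$, then $M\setminus\{x\}$, then $r$. Together with $x$, this sequence contradicts Lemma \ref{config}(i). The claim is proved.

\medskip
Now let $(X,Y)$ be a maximum cut, with $|X|=m+k$ and $k\ge0$. Each vertex has at most two neighbors in its own part; call it \emph{full} if it has exactly two. By \eqref{balance}, $5k\le e(X)\le|X|\le7+k$, so $k\le1$.

\medskip\noindent
{\bf Case 1:} $k=0$.

By the claim and symmetry, there are a union of cycles $A\subseteq X$ and a vertex $z\in Y$ as in (b). Since $e(Y)=e(X)\ge5$ and $|Y|\le7$, some $y\in Y$ is full. The vertices $y$ and $z$ have three and five neighbors in $X$, respectively, so they have a common neighbor $x\in A$. As $x$ and $y$ are full and adjacent, exchanging them gives another maximum cut
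\[
X'=X-x+y,\qquad Y'=Y-y+x.
\]
This bisection also has an obstruction of type (b), say $A'$ with vertex $z'$.

In $G[Y']$ the vertex $z$ has degree $1$ and its neighbor $x$ has degree $2$. So they lie in a path component with at least three vertices, and there is no room for $A'$ in $Y'$. Thus $A'\subseteq X'$, and $z'\ne z$ is isolated in $G[Y']$. Having two path components, $G[Y']$ has at most five edges. Hence $e(X)=e(X')=e(Y')=5$. It follows that $A=N(z)$ and $A'=N(z')$ induce $5$-cycles which contain all edges of $G[X]$ and $G[X']$, respectively. The four-vertex path $A-x$ therefore lies in $N(z)\cap N(z')$, contrary to Lemma \ref{config}(ii).

\medskip\noindent
{\bf Case 2:} $k=1$.

Here $e(X)=e(Y)+5$ and $|X|\le8$, so $X$ has a full vertex. For every full $x\in X$, the bisection $(X-x,Y+x)$ has $e(Y)+3$ edges in each part. By the claim this number is at least $5$. As $e(X)\le8$, we get $e(Y)\in\{2,3\}$, and $X$ has at least $2e(X)-|X|\ge6$ full vertices.

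Since $|X|\le8$, at most one union of cycles of $G[X]$ has five or six vertices. Choose a set $C\subseteq X$ of five full vertices, inside that union if it exists. For $x\in C$, no obstruction for $(X-x,Y+x)$ lies in $X-x$. So there is one, $A_x$, in $Y+x$, and it contains $x$ because $e(Y)\le3$. We show that the five vertices of $C$ need too many edges to $Y$.

Suppose first that every $A_x$ has type (a), so that
\begin{equation}\label{typea}
|N(x)\cap A_x|\ge|A_x-x|-e(A_x-x)+2 .
\end{equation}
If $Y$ contains a triangle $U$, then $G[Y]$ has no other edges, and \eqref{typea} shows that each $x\in C$ has at least two neighbors in $U$. But $|\partial(U)|=9<10$. Otherwise $G[Y]$ is a union of paths, and \eqref{typea} forces $A_x-x$ to be a path containing all three neighbors of $x$ in $Y$. Only one component $U$ of $G[Y]$ can have three or more vertices, and it has at most four. Thus $|\partial(U)|=3|U|+2<15$, although each $x\in C$ sends three edges to $U$.

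So some obstruction $A_{x_0}$ has type (b), with vertex $z\in X-x_0$. Then $z$ is not full. Hence $z\notin C$ and $e(X)\le7$, which gives $e(Y)=2$. For each $x\in C$, the set $A_x$ must now contain all five edges of $G[Y+x]$, and $|A_x|\le5$. Let $U$ be the set of ends of the two edges of $G[Y]$. The set $A_x-x$ has at most four vertices and contains both $U$ and three neighbors of $x$. So $x$ has at least $|U|-1$ neighbors in $U$. Moreover $U\subseteq A_{x_0}=N(z)$. Therefore
\[
5|U|-4=|\partial(U)|\ge5(|U|-1)+|U|,
\]
which is impossible since $|U|\ge3$.
\end{proof}

\section{Proofs of Theorems \ref{char}, \ref{four} and \ref{three}}

It remains to bound the order of the reduction. The bounds in the next two lemmas are those of \cite{LLW}.

\begin{lemma}\label{order}
If $G$ is reduced and $\alpha(G)\le t$, where $t\ge2$, then $|V(G)|\le6t-4$.
\end{lemma}

\begin{proof}
By Corollary \ref{degree}, we can delete a vertex of degree at most $5$ together with its neighbors. This removes at most six vertices and lowers $\alpha$. By induction it suffices to rule out a reduced graph $G$ with nine vertices and $\alpha(G)\le2$.

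Since the Ramsey number $R(3,4)$ is $9$, such a graph has a $4$-clique $K$. The other five vertices contain no $W_4$, which is $K_5$ minus two disjoint edges. So one of them, $u$, has two non-neighbors $v,w$ among them, and $vw$ is an edge. Every vertex of $K$ is adjacent to $u$ or $v$, and also to $u$ or $w$, while each of $u,v,w$ has at most two neighbors in $K$. We may thus write $K=\{a,b,c,d\}$ with
\[
N(v)\cap K=N(w)\cap K=\{a,b\}.
\]
Then $K'=\{a,b,v,w\}$ is a second $4$-clique, and no edge joins $\{c,d\}$ to $\{v,w\}$.

As $\alpha(G)\le2$, each of the three vertices outside $K\cup K'$ is adjacent to both of $c,d$ or to both of $v,w$. None of them is adjacent to $a$, for it would have three neighbors in $K$ or in $K'$. Hence they form a triangle $t_1t_2t_3$. Since $G$ has no $K_5$, we may assume by symmetry that $t_1,t_2$ are adjacent to $v,w$, and that $t_3$ is adjacent to $c,d$. Now the sequence $a,b,d,v,w,t_1,t_2,t_3$ and the vertex $x=c$ contradict Lemma \ref{config}(i).
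\end{proof}

\begin{lemma}\label{fifteen}
If $\alpha(G)\le4$ and $|V(G)|\ge21$, then the reduction $G'$ of $G$ has at most $15$ vertices.
\end{lemma}

\begin{proof}
By Lemma \ref{order}, the underlying simple graph of $G$ has a $\Z_3$-connected subgraph with more than one vertex. This subgraph has at least five vertices. Indeed, $K_2$ and $K_3$ have fewer orientations than boundaries, $K_4$ has no mod $3$-orientation, and $(*)$ then excludes their spanning subgraphs.

Thus some vertex $h$ of $G'$ comes from a maximal $\Z_3$-connected subgraph $H$ of $G$ with $|V(H)|\ge5$. By $(*)$, each vertex outside $H$ has at most one neighbor in $H$. So any four independent vertices outside $H$ could be extended to five by a vertex of $H$. Consequently $\alpha(G'-h)\le\alpha(G-V(H))\le3$, and Lemma \ref{order} gives $|V(G'-h)|\le14$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{four} and \ref{three}]
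The reduction of $G$ is odd-$5$-edge-connected. It has at most $15$ vertices, by Lemma \ref{fifteen} in the first theorem and by Lemma \ref{order} in the second. Theorem \ref{small} gives it a mod $3$-orientation, so $G$ has one too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Let $G'$ be the reduction of $G$. If $G\in\mathcal F_2$ or $G'\in\mathcal F_1$, then $G$ has no mod $3$-orientation.

Conversely, suppose that $G$ has no mod $3$-orientation and $G\notin\mathcal F_2$. Then $|V(G)|\le13$ or $|V(G)|\ge21$, so $|V(G')|\le15$ by Lemma \ref{fifteen}. The graph $G'$ is reduced, satisfies $\alpha(G')\le4$, and has no mod $3$-orientation. By Theorem \ref{small} it has a cut of size $1$ or $3$. Hence $|V(G')|\ge2$ and $\kappa'(G')\le3$, that is, $G'\in\mathcal F_1$.
\end{proof}

The same argument shows that Theorem \ref{char} remains true when $\mathcal F_2$ is restricted to graphs on $16$ to $20$ vertices.

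\end{document}
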